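\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\xt}{\vec x\cdot\vec\tau}

\begin{document}

\title{Nucleon Electric Dipole Moments and Their Sum Rule
in Holographic QCD at Strong Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain analytically the isovector and isoscalar electric dipole moments
that the $\bar\theta$ angle induces for the nucleons of the
Witten--Sakai--Sugimoto model. Each is calculated at its leading order in
$1/N_c$, through next-to-leading order in $\lambda^{-1/2}$, for arbitrary
$\bar\theta$ and with a massive $\eta'$. The isoscalar moment has to be
measured from the center of energy, and this reduces it to the first moment of
the energy above the Bogomolny bound. The sum rule $d_p+d_n=0$ is replaced, as
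$\lambda\to\infty$, by
$(d_p+d_n)/(d_p-d_n)=0.0359\,(M_\Delta-M_N)/M_N$, with the coefficient given
in closed form. The next order reproduces the term of the isoscalar moment
that chiral perturbation theory predicts to be nonanalytic in the quark mass.
\end{abstract}

\maketitle

\section{Introduction}

No violation of CP has been seen in the strong interactions. The sharpest test
is the electric dipole moment (EDM) of the neutron~\cite{Abel},
\be
|d_n|<1.8\times10^{-26}\,e\cdot{\rm cm}\,.
\ee
To turn this into a limit on the vacuum angle $\bar\theta$, or to recognize
$\bar\theta$ as the source of a future signal, one needs both
$d_n/\bar\theta$ and $d_p/\bar\theta$. Chiral perturbation theory fixes their
nonanalytic dependence on the quark masses but leaves a constant undetermined
in each isospin channel~\cite{CDVW,Ottnad,Mereghetti}. Large-$N_c$ symmetry
orders these constants without fixing them~\cite{Richardson}. Recent lattice
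values of $d_n$ differ by a factor of three~\cite{Liang,Blum}.

The first holographic estimate was made by Hong, Kim, Siwach and
Yee~\cite{HKSY}. Using bulk spinors with a fitted Yukawa coupling and a fitted
Pauli term, they found $d_n=1.08\times10^{-16}\,\bar\theta\,e\cdot$cm. They
also argued that $d_p+d_n=0$ to all orders in $1/N_c$ when baryons are
instantons. Bartolini, Bigazzi, Bolognesi, Cotrone and Manenti~\cite{BBBCM}
later treated the instanton itself in the Witten--Sakai--Sugimoto (WSS)
model~\cite{WSS}, following earlier work on the Skyrmion~\cite{Dixon}. They
solved the isovector Gauss law numerically for small $\bar\theta$, without the
$\eta'$ mass term. Bartolini, Bolognesi and Gudnason~\cite{BBG} showed that
the rotation of the instanton generates an isoscalar dipole. They evaluated it
numerically, defining it as the first moment of the charge about the
coordinate origin.

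In this paper we solve both problems analytically at large 't~Hooft coupling
$\lambda$. The results are Eqs.~(\ref{mainV}) and (\ref{mainS}). They go
beyond Refs.~\cite{BBBCM,BBG} in three respects. First, the leading
coefficients are found in closed form, for any $\bar\theta$. Second, we obtain
the complete corrections of relative order $\lambda^{-1/2}$, which contain the
dependence on the vector mesons and on the $\eta'$ mass. Third, we refer the
isoscalar moment to the center of energy. The baryon carries isoscalar charge,
and the perturbation that polarizes it also displaces its energy, so this is
an effect of leading order. The corrected sum rule is
\be
\frac{d_p+d_n}{d_p-d_n}\;\simeq\;
\frac{\pi\,{\rm Si}(2\pi)-4\,{\rm Cin}(2\pi)+6}{8\,[\pi\,{\rm Si}(2\pi)-2]}\;
\frac{M_\Delta-M_N}{M_N}\qquad(\lambda\to\infty),
\label{rule}
\ee
where ${\rm Si}(x)=\int_0^x ds\,\sin s/s$ and
${\rm Cin}(x)=\int_0^x ds\,(1-\cos s)/s$.

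We work in the Yang--Mills--Chern--Simons form of the model, taking $N_c$
large first and then using matched asymptotic expansions in $\lambda^{-1/2}$.
The expansion is not controlled at the coupling usually fitted to mesons, so
we do not claim a more accurate number for real QCD.

\section{The Model with Instanton Baryons}

We take two flavors and set $M_{KK}=e=1$. The $U(2)$ gauge field has spatial
components ${\cal A}_M$, $M=1,2,3,z$, and scalar potential ${\cal A}^0$. Let
$D_M=\partial_M-i[{\cal A}_M,\cdot\,]$,
${\cal B}_i=\frac12\epsilon_{ijk}{\cal F}_{jk}$ and ${\cal C}_i={\cal F}_{zi}$.
For stationary fields the Lagrangian of Ref.~\cite{WSS} is
\be
L=\kappa\!\int\! d^3x\,dz\Tr\Big[h(D_i{\cal A}^0)^2+k(D_z{\cal A}^0)^2
-h{\cal B}_i^2-k{\cal C}_i^2-\gamma{\cal A}^0\{{\cal B}_i,{\cal C}_i\}\Big]
-\!\int\! d^3x\,V ,
\label{L}
\ee
where $k=1+z^2$, $h=k^{-1/3}$ and
\be
\kappa=\frac{\lambda N_c}{216\pi^3}\,,\qquad M_0=8\pi^2\kappa\,,\qquad
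\gamma=\frac{N_c}{M_0}=\frac{27\pi}{\lambda}\,,\qquad
f_\pi^2=\frac{4\kappa}{\pi}\,.
\ee
The term with $\gamma$ is the Chern--Simons term. The potential $V$, given in
the next section, depends on $U={\rm P}\exp(i\int{\cal A}_z\,dz)$.

We split each field into a traceless part and a multiple of the unit matrix:
${\cal A}_M=A_M+a_M$, ${\cal A}^0=\Phi+v$, ${\cal B}_i=B_i+\beta_i$ and
${\cal C}_i=C_i+\zeta_i$. With ${\cal D}=hD_iD_i+D_zkD_z$, the Gauss laws are
\be
{\cal D}\Phi=-\gamma(\beta_iC_i+\zeta_iB_i)\,,\qquad
{\cal D}v=-2\pi^2\gamma\,b\,,\qquad
b\equiv\frac{\Tr{\cal B}_i{\cal C}_i}{4\pi^2}\,.
\label{gauss}
\ee
With $\varphi=\int a_z\,dz$, the equations for $a_M$ are
\begin{gather}
\nabla\times\vec H=\partial_z\vec G\,,\qquad
\nabla\cdot\vec G=-\frac1{4\kappa}\frac{\partial V}{\partial\varphi}\,,
\label{ampere}\\
H_i=h\beta_i+\gamma\big(\tfrac12\Tr\Phi C_i+v\zeta_i\big)\,,\qquad
G_i=k\zeta_i+\gamma\big(\tfrac12\Tr\Phi B_i+v\beta_i\big)\,.\nonumber
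\end{gather}
The electric charge density is $j^3+\frac12j_B$, where
\be
j^a=-\kappa\big[k\Tr\tau^aD_z\Phi\big]_{z=-\infty}^{\infty}\,,\qquad
j_B=-\frac{4\kappa}{N_c}\big[k\,\partial_zv\big]_{z=-\infty}^{\infty}\,.
\label{charges}
\ee

We next recall the CP-conserving baryon~\cite{Hata,HSS}. Its mass is
$M_0[1+O(\rho^2)]$ and its size is $\rho$, where
$\rho^2=\sqrt{6/5}\,\gamma$ up to relative corrections
$O(\rho^2,m_\pi^2\rho)$. Thus $\gamma$ counts as $\rho^2\sim1/\lambda$. Put
\be
r=|\vec x|\,,\quad \xi^2=r^2+z^2\,,\quad u=\xi^2+\rho^2\,,\quad
\ell=\sqrt{r^2+\rho^2}\,,\quad t=r/\ell\,.
\ee
In the core, $\xi\ll1$, one has $v=O(\gamma/\rho^2)$ and the flat instanton
\be
A_i=\frac{(\vec e_i\times\vec x-z\vec e_i)\cdot\vec\tau}{u}\,,\qquad
A_z=\frac{\xt}{u}\,,\qquad B_i=C_i=-\frac{2\rho^2\tau_i}{u^2}\,.
\label{bpst}
\ee
The gauge in which $A_M$ decays fastest is reached with the matrix
$(z-i\xt)/\xi$, which commutes with $\xt$. In that gauge the holonomy is the
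Atiyah--Manton field~\cite{AM},
\be
U_0=-\exp(i\pi t\,\hat x\cdot\vec\tau)\,,\qquad
\cos F\equiv\tfrac12\Tr U_0=-\cos\pi t\,.
\label{AM}
\ee

A spinning baryon is a stationary solution with
$\Phi\to\vec\omega\cdot\vec\tau/2$ at the boundaries in that gauge. Its spin
and isospin are $\vec J=-\vec I=\Lambda\vec\omega$, with
$\Lambda=M_0\rho^2/2$. Hence $\omega=O(1/N_c)$ and
$M_\Delta-M_N=3/(2\Lambda)$. In the gauge (\ref{bpst}), the fields of first
order in $\omega$ are~\cite{HSS}
\begin{gather}
\Phi_\omega=\frac{\big[(z^2-r^2)\vec\omega+2(\vec\omega\cdot\vec x)\vec x
+2z\,\vec x\times\vec\omega\big]\cdot\vec\tau}{2u}\,,\qquad
D_MD_M\Phi_\omega=0\,,\label{Phiw}\\
\vec a_\omega=\frac{\gamma\rho^2}{4u^2}
(\vec\omega\times\vec x-z\vec\omega)\,,\qquad
a_{\omega,z}=\frac{\gamma\rho^2}{4u^2}\,\vec\omega\cdot\vec x\,.\nonumber
\end{gather}
The last line gives
\be
\vec\beta_\omega-\vec\zeta_\omega=\frac{\gamma\rho^4}{u^3}\,\vec\omega\,,
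\qquad
\eta_\omega\equiv\int a_{\omega,z}\,dz
=\frac{\pi\gamma\rho^2}{8}\,\frac{\vec\omega\cdot\vec x}{\ell^3}\,.
\label{rot}
\ee
A general orientation follows by rotating isospin indices with a matrix
$R^{ai}$. Between nucleon states, $R^{ai}\to-\frac13\tau^a\sigma^i$~\cite{ANW}.

In the outer region, $\xi\gg\rho$, the equations are linear~\cite{HSS}. Let
$-(h\nabla^2+\partial_zk\partial_z){\cal G}=\delta^3(x)\delta(z)$, so that
${\cal G}\simeq1/(4\pi^2\xi^2)$ for small $\xi$. We need only the parts of the
magnetic fields that are even in $z$. For any constant vector $\vec n$,
matching to the core gives
\be
\Tr\big(\tfrac12\vec n\cdot\vec\tau\,\vec B\big)
=2\pi^2\rho^2\,\nabla\times(\vec n\times\nabla{\cal G})\,,\qquad
\vec\beta_\omega=-\frac\gamma4
\Tr\big(\tfrac12\vec\omega\cdot\vec\tau\,\vec B\big)\,.
\label{far}
\ee
It follows that
\be
\int\frac{dz}{k}\,\hat x_i\Tr\big(\tfrac12\vec n\cdot\vec\tau\,B_i\big)
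=4\pi^2\rho^2\,\frac{\vec n\cdot\hat x}{r}\,g'(r)\,,\qquad
g\equiv\int\frac{dz}{k}\,{\cal G}=\sum_nw_n\frac{e^{-m_nr}}{4\pi r}\,.
\label{g}
\ee
Here $m_n^2$ and $\psi_n$ are the eigenvalues and even eigenfunctions of
${\cal H}=-h^{-1}\partial_zk\partial_z$, which describe the vector mesons.
They are normalized by $\int h\psi_n^2\,dz=1$, and
$w_n=\psi_n(0)\int dz\,\psi_n/k$. Completeness gives $\sum_nw_n=1$.

All the outer integrals involving $g$ reduce to one. With $s=m+m_n$ we have
$-(1+mr)(1+m_nr)e^{-sr}/r^2=(e^{-sr}/r)'-mm_ne^{-sr}$, and therefore
\be
4\pi\!\int_\delta^\infty\! dr\,(1+mr)e^{-mr}g'
=-\frac1\delta+{\cal M}(m)+O(\delta)\,,\quad
{\cal M}(m)=\sum_nw_n\Big(m_n+\frac{m^2}{m+m_n}\Big).
\label{M}
\ee

We shall split integrals at a radius $r=\delta$ with $\rho\ll\delta\ll1$. The
dependence on $\delta$ cancels between the two regions order by order, and we
check this for the terms in $1/\delta$. The corrections to the core field
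strengths, from the warping, the Coulomb field and the meson masses, are of
relative order $\rho^2$. The outer region will be seen to contribute first at
relative order $\rho$. Leading-order fields in both regions thus give the
moments with relative error $O(\rho^2)$. Logarithms of $\rho$ are understood
in all error estimates.

\section{Vacuum Alignment at Finite $\bar\theta$}

The anomaly~\cite{WSS} and the quark masses~\cite{mass} give the potential
\be
V=\frac\chi2(\bar\theta+2\varphi)^2-c\Tr(M_qU+{\rm h.c.})\,,\qquad
M_q={\rm diag}(m_u,m_d)\,,
\label{V0}
\ee
where $\chi$ is the topological susceptibility of the pure gauge theory and
$c$ is proportional to the chiral condensate. Equations (\ref{L}) and
(\ref{V0}) fix our sign convention for $\bar\theta$.

The vacuum is that of the large-$N_c$ chiral Lagrangian~\cite{WDV}. It has
$U={\rm diag}(e^{i\varphi_u},e^{i\varphi_d})$, and its energy density
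$E(\bar\theta)$ satisfies
\be
E'(\bar\theta)=\chi(\bar\theta+\varphi_u+\varphi_d)
=-2c\,m_u\sin\varphi_u=-2c\,m_d\sin\varphi_d\,.
\ee
A constant axial rotation moves the phases into $M_q$, whose imaginary part is
then $-E'/2c$ times the unit matrix. Writing the rotated field as
$e^{i\eta}U_0$ with $U_0\in SU(2)$, and subtracting $E$, we get
\be
V=2\chi\eta^2+f_\pi^2m_\pi^2(1-\cos\eta\cos F)
+f_\pi^2\,\varepsilon\,(\eta-\sin\eta\cos F)\,,\qquad
\varepsilon=\frac{2E'(\bar\theta)}{f_\pi^2}\,.
\label{V}
\ee
Here $f_\pi^2m_\pi^2=2c(m_u\cos\varphi_u+m_d\cos\varphi_d)$, and the singlet
meson (the $\eta'$) has mass $m_\eta^2=m_\pi^2+4\chi/f_\pi^2$. We have omitted
a CP-even term proportional to $m_d-m_u$, which enters the moments only at
higher order in the quark masses. For $m_\eta\gg m_\pi$,
\be
\varepsilon=\frac{2m_\pi^2\,m_um_d\sin\bar\theta}
{m_u^2+m_d^2+2m_um_d\cos\bar\theta}\,,
\ee
which becomes $m_\pi^2\bar\theta/2$ for equal masses and small $\bar\theta$.

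We assume $m_\pi\ll1$ and $m_\eta\lesssim1$. All CP violation is carried by
$\varepsilon$, which is small for every $\bar\theta$ because the quarks are
light. We work to first order in it.

The Lagrangian is unchanged when $\Phi$, $a_M$, $\omega$ and $\varepsilon$ all
change sign. Consequently only $\Phi$ and $a_M$ are perturbed at orders
$\omega$ and $\varepsilon$, and only $A_M$ and $v$ at order
$\omega\varepsilon$. Subscripts will indicate these orders.

\section{The Isovector Electric Dipole Moment}

The isovector moment appears at order $\varepsilon$, by the mechanism
identified in Ref.~\cite{BBBCM}. Spherical symmetry gives
$\vec\beta_\varepsilon=0$. If $\Phi_\varepsilon$ is dropped from
(\ref{ampere}), those equations are solved by
$a_z=\eta_\varepsilon(r)/\pi k$, with
\be
\vec\zeta_\varepsilon=-\frac{\eta_\varepsilon'\,\hat x}{\pi k}\,,\qquad
(\nabla^2-m_\eta^2)\eta_\varepsilon=\varepsilon(1+\cos\pi t)\,.
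\label{eta}
\ee
In the core $\zeta_\varepsilon\sim\varepsilon\rho$, so (\ref{gauss}) gives
$\Phi_\varepsilon\sim\gamma\varepsilon\rho$. The dropped term is therefore of
relative order $\gamma^2/\rho^2\sim\rho^2$. The meson masses are also
negligible in the core. Outside it,
\be
\eta_\varepsilon=-\frac{Q\,e^{-m_\eta r}}{4\pi r}\,,\qquad
Q=\varepsilon\int d^3x\,(1+\cos\pi t)=4\pi\varepsilon\rho^3c_\sigma\,.
\label{Q}
\ee
Substituting $r=\rho t/\sqrt{1-t^2}$ and integrating by parts expresses
$c_\sigma$ through Bessel functions,
\be
c_\sigma=\frac\pi3\int_0^1\frac{t^3\sin\pi t\;dt}{(1-t^2)^{3/2}}
=-\frac{\pi^2}{6}\big[\pi J_0(\pi)+J_1(\pi)\big]\simeq1.1041\,.
\label{csigma}
\ee

We do not need to solve for $\Phi_\varepsilon$. By symmetry,
$\int d^3x\,x_ij^a=d_V\delta_i^a$. Let $\Psi$ be the solution of
${\cal D}\Psi=0$ on the unperturbed baryon that tends to $\xt/2$ at the
boundaries. Green's identity, with (\ref{gauss}) and (\ref{charges}), gives
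for any $\lambda$
\be
3d_V=-2\kappa\int d^3x\,dz\Tr\Psi\,{\cal D}\Phi_\varepsilon
=2\kappa\gamma\int d^3x\,dz\;\zeta_{\varepsilon,i}\Tr\Psi B_i\,.
\label{green}
\ee

On the instanton (\ref{bpst}), $D^2=D_MD_M$ acts as
\be
D^2\big[w(\xi)\,\xt\big]
=\Big(w''+\frac5\xi w'+\frac{8\rho^2}{u^2}w\Big)\xt\,.
\ee
In particular,
\be
D^2(\xt)=\frac{8\rho^2}{u^2}\,\xt\,,\qquad
D^2\frac{\xt}{u}=-\frac{4}{u^2}\,\xt\,.
\label{ids}
\ee
Hence $\Psi=\frac12(1+2\rho^2/u)\,\xt$ in the core, while
$\Psi=\frac12\xt+O(\rho^2)$ outside.

We insert this in (\ref{green}) and use $\int dz/u^2=\pi/2\ell^3$ and
$\int dz/u^3=3\pi/8\ell^5$. The region $r<\delta$ contributes
\be
3d_V^{<}=\kappa\gamma\rho^2\Big(2Y_3+3\rho^2Y_5-\frac{2Q}{\delta}\Big)\,,
\label{inV}
\ee
where the $Y_n$ are integrals of the core solution over all space,
\be
Y_n\equiv\int d^3x\,\frac{r\eta_\varepsilon'}{\ell^n}
=\frac{\varepsilon}{n-2}\int d^3x\,\frac{1+\cos\pi t}{\ell^{\,n-2}}\,.
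\label{Y}
\ee
The second form follows by parts from (\ref{eta}) without the mass term. In
the variable $t$,
\be
2Y_3+3\rho^2Y_5=4\pi\varepsilon\rho^2c_V\,,\qquad
c_V=\int_0^1dt\,\frac{t^2(3-t^2)}{(1-t^2)^2}\,(1+\cos\pi t)\,.
\ee
The rational factor is the derivative of $t^3/(1-t^2)$, so
\be
c_V=\pi\int_0^1\frac{t^3\sin\pi t}{1-t^2}\,dt
=\frac\pi2\,{\rm Si}(2\pi)-1\simeq1.2276\,.
\label{cV}
\ee

For $r>\delta$ we use (\ref{g}) with $\vec n=\vec x$, together with (\ref{M})
and (\ref{Q}):
\be
3d_V^{>}=-8\pi\kappa\gamma\rho^2\int_{r>\delta}d^3x\,\eta_\varepsilon'\,g'
=2\kappa\gamma\rho^2Q\Big[\frac1\delta-{\cal M}(m_\eta)\Big]\,.
\ee
The pole cancels that of (\ref{inV}). Since $\kappa\gamma=N_c/8\pi^2$, and
projection on the nucleon gives $d_p-d_n=-\frac23d_V$, we arrive at our first
result,
\be
\boxed{\;d_p-d_n=-\frac{N_c\,\varepsilon\rho^4}{9\pi}
\Big[c_V-2c_\sigma{\cal M}(m_\eta)\,\rho+O(\rho^2)\Big]\;}
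\label{mainV}
\ee

\section{The Isoscalar Electric Dipole Moment}

The sum $d_p+d_n$ is the dipole moment of the baryon number. It vanishes at
order $\varepsilon$ by spherical symmetry and at order $\omega$ by parity, so
it starts at order $\omega\varepsilon$.

At this order the equations have a homogeneous solution, a translation of the
baryon by an arbitrary multiple of $\varepsilon\vec\omega$. It changes
$\int\vec x\,j_B$ by an arbitrary amount, so the origin has to be specified.
The first moment of $T^{00}$ is the boost generator, and between canonical
spin states this generator has no spin-dependent term at zero momentum. The
EDM defined by the covariant form factor is therefore the dipole about the
center of energy:
\be
\vec d_B=\int d^3x\,\vec x\,j_B\qquad\mbox{with}\qquad
\int d^3x\,\vec x\,T^{00}=0\,.
\label{def}
\ee

The function $x_i$ is annihilated by ${\cal D}$, so (\ref{gauss}) and
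(\ref{charges}) give $\vec d_B=\int d^3x\,dz\,\vec x\,b$. The Chern--Simons
term does not contribute to $T^{00}$, and
$M_0b=2\kappa\Tr{\cal B}_i{\cal C}_i$. We thus obtain the exact formula
\be
\vec d_B=-\frac1{M_0}\int d^3x\;\vec x\;{\cal E}\,,\qquad
{\cal E}\equiv T^{00}-M_0\int b\,dz\,,
\label{exact}
\ee
in which the energy density above the Bogomolny bound is
\begin{align}
{\cal E}=V+\kappa\int dz\Tr\Big[&h(D_i{\cal A}^0)^2+k(D_z{\cal A}^0)^2
+({\cal B}_i-{\cal C}_i)^2\nonumber\\
&+(h-1){\cal B}_i^2+(k-1){\cal C}_i^2\Big]\,.
\label{excess}
\end{align}

This formula removes the second-order fields from the core calculation. To see
why, we first estimate them. The sources of $A_{\omega\varepsilon}$ have the
forms $[\Phi_\omega,D\Phi_\varepsilon]$, $[\Phi_\varepsilon,D\Phi_\omega]$,
$\gamma\zeta_\varepsilon D\Phi_\omega$ and $\varepsilon\eta_\omega$. Each is
$O(\gamma\varepsilon\omega)$ in the core. They transform as a polar vector
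under the rotations that preserve the hedgehog. They therefore cannot excite
the soft modes that change the size or the position in $z$, which are scalars,
nor the orientation modes, which form an axial vector. Translation invariance
makes them orthogonal to the translation modes, whose amplitude is fixed by
(\ref{def}). Hence $A_{\omega\varepsilon}=O(\gamma\varepsilon\omega\rho^2)$,
and it displaces the baryon density by $O(\gamma\varepsilon\omega\rho^4)$.

That displacement is as large as the answer. In (\ref{excess}), however,
$A_{\omega\varepsilon}$ and $v_{\omega\varepsilon}$ appear only multiplied by
the background values of $B-C$, $(h-1)B$, $(k-1)C$, the Coulomb field or the
pion mass term. In the core each of these terms is suppressed by $\rho^2$, as
is $f_\pi^2m_\eta^2\eta_\omega\eta_\varepsilon$. Three products of first-order
fields remain. We write their first moments as $K_1\vec\omega$,
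$K_2\vec\omega$ and $K_3\vec\omega$.

The first is the abelian part of $({\cal B}-{\cal C})^2$, with density
$-4\kappa(\vec\beta_\omega-\vec\zeta_\omega)\cdot\vec\zeta_\varepsilon$. From
(\ref{rot}) and (\ref{eta}),
\be
K_1=\frac{4\kappa\gamma\rho^4}{3\pi}\int d^3x\,dz\,
\frac{r\eta_\varepsilon'}{u^3}=\frac12\kappa\gamma\rho^4Y_5\,.
\ee

The second is the electric energy
$2\kappa\Tr D_M\Phi_\omega D_M\Phi_\varepsilon$. Let $\Phi_i$ denote
(\ref{Phiw}) with $\vec\omega=\vec e_i$. Then $D^2\Phi_i=0$ and
$x_i\Phi_i=\frac12(1-\rho^2/u)\,\xt$, so (\ref{ids}) implies
\be
D_i\Phi_i=\frac12D^2(x_i\Phi_i)=\frac{3\rho^2}{u^2}\,\xt
=-\frac{3\rho^2}{4}\,D^2\frac{\xt}{u}\,.
\ee
The field $\Phi_\varepsilon$ is a dipole and falls as $\xi^{-3}$, so we may
integrate by parts without surface terms:
\begin{align}
3K_2&=2\kappa\int d^3x\,dz\;x_i\Tr D_M\Phi_iD_M\Phi_\varepsilon
=-2\kappa\int d^3x\,dz\Tr\Phi_\varepsilon D_i\Phi_i\nonumber\\
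&=\frac{3\kappa\rho^2}{2}\int d^3x\,dz
\Tr\Big(\frac{\xt}{u}\,D^2\Phi_\varepsilon\Big)\,.
\end{align}
The Gauss law gives $D^2\Phi_\varepsilon=
-2\gamma\rho^2\eta_\varepsilon'\,\hat x\cdot\vec\tau/(\pi u^2)$, and thus
\be
K_2=-\frac{2\kappa\gamma\rho^4}{\pi}\int d^3x\,dz\,
\frac{r\eta_\varepsilon'}{u^3}=-\frac34\kappa\gamma\rho^4Y_5\,.
\ee

The third is the CP-odd potential
$f_\pi^2\varepsilon\,\eta_\omega(1+\cos\pi t)$. With $r^2=\ell^2-\rho^2$ and
(\ref{Y}),
\be
K_3=\frac{\kappa\gamma\rho^2}{6}\,\varepsilon\int d^3x\,
\frac{r^2(1+\cos\pi t)}{\ell^3}
=\frac{\kappa\gamma\rho^2}{6}\,(Y_3-3\rho^2Y_5)\,.
\ee

The only new integral is
\be
Y_5=\frac{4\pi\varepsilon}{3}\int_0^1dt\,\frac{t^2(1+\cos\pi t)}{1-t^2}
=\frac{4\pi\varepsilon}{3}\Big[\frac12{\rm Cin}(2\pi)-1\Big]\,.
\ee
Adding the three terms,
\begin{gather}
K_1+K_2+K_3=\frac{\kappa\gamma\rho^2}{12}\,(2Y_3-9\rho^2Y_5)
=\frac\pi3\,\kappa\gamma\varepsilon\rho^4c_S\,,\nonumber\\
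c_S=c_V+4-2\,{\rm Cin}(2\pi)\simeq0.3523\,.
\label{cS}
\end{gather}
Before any integration by parts, the tail $r>\delta$ of each of the three
moments is of relative order $\rho^2/\delta^2$ or smaller. There is no term in
$1/\delta$, and the core contribution is
\be
\vec d_B^{\,<}=-\frac{\gamma\varepsilon\rho^4c_S}{24\pi}\,\vec\omega\,.
\label{inS}
\ee
For a nucleon, $\vec\omega=\vec\sigma/2\Lambda$ and
$\vec d_B=(d_p+d_n)\vec\sigma$. Dividing by (\ref{mainV}), we find at leading
order
\be
\frac{d_p+d_n}{d_p-d_n}=\frac{3c_S}{16c_V}\,\frac1{M_0\Lambda}
=\frac{c_S}{8c_V}\,\frac{M_\Delta-M_N}{M_N}
\simeq\frac{8.33}{\lambda N_c^2}\,.
\label{ratio}
\ee
This is the sum rule (\ref{rule}), with $c_S/8c_V\simeq0.0359$.

\section{CP-Violating Pion-Nucleon Coupling and the Meson Cloud}

To complete the next order we need the long-range part of
$A_{\omega\varepsilon}$. It is a pion field, whose strength is the CP-odd
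coupling in
\be
{\cal L}_{\pi N}=\frac{g_A}{2f_\pi}N^\dagger\tau^a\vec\sigma N\cdot\nabla\pi^a
+\bar g_{\pi NN}\,N^\dagger\tau^aN\,\pi^a\,.
\label{piN}
\ee
CP-odd meson couplings of the WSS baryon were studied in Ref.~\cite{BCJK}, and
the overlap that appears below also governs the neutron--proton mass
difference~\cite{BN}. We derive the coupling here because its sign and
normalization matter.

Write $P^a=\pi^a/f_\pi$. The pion source is the response of the energy to a
constant axial rotation $U_0\to e^{iP^a\tau^a/2}U_0e^{iP^a\tau^a/2}$, under
which $\delta\cos F=\vec P\cdot\hat x\,\sin\pi t$.\footnote{The boundary
potential also changes, by an axial term proportional to
$\vec\omega\times\vec P$. It multiplies the total axial charge at order
$\varepsilon$, which vanishes by the hedgehog symmetry.} The CP-even part of
$V$ supplies the pion mass. Using (\ref{rot}) and (\ref{csigma}), the CP-odd
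part changes by
\be
-f_\pi^2\varepsilon\int d^3x\;\eta_\omega\,\vec P\cdot\hat x\,\sin\pi t
=-f_\pi^2\,\frac{\gamma Q}{8}\,\vec P\cdot\vec\omega\,.
\ee
The tail produced by this source, and the CP-even tail matched to (\ref{AM}),
are
\be
\vec P_{\omega\varepsilon}=\frac{\gamma Q}{8}\,
\frac{e^{-m_\pi r}}{4\pi r}\,\vec\omega\,,\qquad
\vec P_0=-\frac{\pi\rho^2}{2}\,
\frac{(1+m_\pi r)e^{-m_\pi r}}{r^3}\,\vec x\,.
\label{tails}
\ee
The first corresponds to $A_z=\vec P_{\omega\varepsilon}\cdot\vec\tau/\pi k$.
Here $\vec\omega$ carries an isospin index, so it becomes
$-\vec\tau/2\Lambda$ on nucleon states. Comparison with (\ref{piN}) gives
\be
\bar g_{\pi NN}=-\frac{f_\pi\gamma Q}{16\Lambda}\,,\qquad
g_A=\frac{16\pi}{3}\kappa\rho^2\,,
\label{couplings}
\ee
the second in agreement with Ref.~\cite{HSS}.

We now count powers of $\rho$ at $\xi\sim1$, omitting the factors $\omega$ and
$\varepsilon$:
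\be
A,\;v,\;D\Phi_\omega\sim\rho^2,\quad a_\varepsilon\sim\rho^3,\quad
a_\omega\sim\rho^4,\quad P_{\omega\varepsilon}\sim\rho^5,\quad
\Phi_\varepsilon\sim\rho^6,\quad v_{\omega\varepsilon}\sim\rho^8.
\ee
The rest of $A_{\omega\varepsilon}$ is $O(\rho^6)$. Its sources in this region
are of that order, and the part generated in the core falls at least one power
of $\xi$ faster than the pion tail. The core result (\ref{inS}) is of order
$\rho^6$. At order $\rho^7$, only the products $a_\omega a_\varepsilon$ and
$AP_{\omega\varepsilon}$ contribute to (\ref{exact}).

Consider first the singlet product. Its baryon density is
$b=\vec\beta_\omega\cdot\vec\zeta_\varepsilon/2\pi^2$. Equations
(\ref{far})--(\ref{M}) give
\be
\int_{r>\delta}d^3x\,dz\;\vec x\,b
=\frac{\gamma\rho^2}{6\pi}\,\vec\omega
\int_{r>\delta}d^3x\,\eta_\varepsilon'g'
=\frac{\gamma\rho^2Q}{24\pi^2}
\Big[-\frac1\delta+{\cal M}(m_\eta)\Big]\vec\omega\,.
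\label{outb}
\ee
Since $\int\vec\zeta_\omega\,dz=-\nabla\eta_\omega$, its energy density is
\be
T^{00}=f_\pi^2\big(\nabla\eta_\omega\cdot\nabla\eta_\varepsilon
+m_\eta^2\eta_\omega\eta_\varepsilon\big)
=\tfrac12f_\pi^2\,\nabla^2(\eta_\omega\eta_\varepsilon)\,.
\ee
The last step uses the free equation that both fields obey outside the core.
Continuing (\ref{rot}) as a Yukawa dipole, we have
\be
\eta_\omega\eta_\varepsilon=\vec\omega\cdot\vec x\;p(r)\,,\qquad
p=-\frac{\gamma\rho^2Q}{32}\,\frac{(1+m_\eta r)e^{-2m_\eta r}}{r^4}\,.
\ee
The first moment of the energy is then a surface term,
\be
\frac1{M_0}\int_{r>\delta}d^3x\;\vec x\,T^{00}
=-\frac{2\pi f_\pi^2}{3M_0}\,\delta^4p'(\delta)\,\vec\omega
=\frac{\gamma\rho^2Q}{24\pi^2}
\Big[-\frac1\delta+\frac34m_\eta\Big]\vec\omega\,.
\label{outT}
\ee
The poles cancel in the difference of (\ref{outb}) and (\ref{outT}). They had
to, because (\ref{inS}) has none.

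The pion product gives exactly one half of (\ref{outb}) and (\ref{outT}), with
$m_\eta$ replaced by $m_\pi$. Indeed, after this replacement (\ref{tails})
reads $\vec P_{\omega\varepsilon}=-\frac18\gamma\,\vec\omega\,\eta_\varepsilon$.
With (\ref{far}) and (\ref{rot}), this implies
\be
\int dz\Tr B_iC_{\omega\varepsilon,i}
=\int dz\,\vec\beta_\omega\cdot\vec\zeta_\varepsilon\,,\qquad
\vec P_0\cdot\vec P_{\omega\varepsilon}
=\tfrac12\eta_\omega\eta_\varepsilon\,.
\ee

Adding both clouds to (\ref{inS}), and inserting
$Q=4\pi\varepsilon\rho^3c_\sigma$, we obtain our second result,
\be
\boxed{\;d_p+d_n=-\frac{N_c\,\varepsilon\rho^4}{48\pi M_0\Lambda}
\Big[c_S-c_\sigma{\cal M}_S\,\rho+O(\rho^2)\Big]\;}
\label{mainS}
\ee
where
\be
{\cal M}_S=4{\cal M}(m_\eta)-3m_\eta+2{\cal M}(m_\pi)-\tfrac32m_\pi\,.
\label{MS}
\ee

This result can be tested independently. By (\ref{M}),
${\cal M}(m_\pi)={\cal M}(0)+O(m_\pi^2)$, so at fixed $\varepsilon$ and
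$m_\eta$ the only term linear in $m_\pi$ is the last one in (\ref{MS}). Using
(\ref{couplings}), it is
\be
(d_p+d_n)\big|_{m_\pi}
=-\frac{\gamma\varepsilon\rho^5c_\sigma}{32\pi\Lambda}\,m_\pi
=\frac{3\,g_A\,\bar g_{\pi NN}}{16\pi f_\pi}\,\frac{m_\pi}{M_0}\,.
\label{check}
\ee
In the isospin limit, the one-loop isoscalar moment of chiral perturbation
theory is~\cite{Ottnad,Mereghetti}
\be
\frac{d_p+d_n}{2}=\bar d_0+\frac{g_A\bar g_0}{(2\pi F_\pi)^2}\,
\frac{3\pi m_\pi}{4M_N}\,.
\ee
This is Eq.~(23) of Ref.~\cite{Mereghetti}, in which $\bar d_0$ is a
counterterm, $F_\pi=2f_\pi$ and $\bar g_0=F_\pi\bar g_{\pi NN}$. Its loop term
coincides with (\ref{check}). In our calculation that term comes entirely from
the energy moment (\ref{outT}). The baryon density of the cloud does not
contain it, so the agreement tests the definition (\ref{def}) directly.

\section{Discussion and Conclusion}

Equations (\ref{mainV}) and (\ref{mainS}) give both nucleon moments of the WSS
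model with no fitted baryon couplings. At fixed $\varepsilon$ they scale as
$N_c/\lambda^2$ and $1/(N_c\lambda^3)$. The leading ratio (\ref{ratio}) is
independent of $\bar\theta$, of the quark masses and of the $\eta'$ mass.

The argument of Ref.~\cite{HKSY} for an exact sum rule rests on the absence of
an abelian magnetic tail around the instanton. That holds for the static
soliton. A spinning one has the abelian field (\ref{rot}), and
(\ref{mainS}) is the resulting violation.

To judge the size of the corrections we need ${\cal M}(0)=\sum_nw_nm_n$.
Completeness gives $\sum_nw_nm_n^{2j}=({\cal H}^jk^{-2/3})(0)$, which equals
$\pi^2/8$, $1$ and $4/3$ for $j=-1,0,1$. Saturating these three relations with
the lowest vector mesons, $m_n^2=0.669,\,2.87,\,6.59$~\cite{WSS}, gives the
estimates $w_n\approx0.78,\,0.17,\,0.05$ and ${\cal M}(0)\approx1.05$. For
light pseudoscalars, the brackets in (\ref{mainV}) and (\ref{mainS}) are then
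\be
c_V\,(1-1.9\,\rho)\,,\qquad c_S\,(1-20\,\rho)\,.
\label{sizes}
\ee

Reference~\cite{BBBCM} writes $d_n=N_c\rho^4m_\pi^2\bar\theta\,D$ and quotes
the numerical value $D\approx9.5\times10^{-3}$ at large $\lambda$. The exact
limit is
\be
D=\frac{\pi\,{\rm Si}(2\pi)-2}{72\pi}\simeq1.085\times10^{-2}\,,
\ee
and by (\ref{sizes}) it is approached slowly and from below.

The usual fit $\lambda=16.63$, $M_{KK}=949$~MeV has $\rho\simeq2.4$, far
outside the range of the expansion. With $m_\pi=135$~MeV the leading term
alone would give $d_n=4.3\times10^{-16}\,\bar\theta\,e\cdot$cm. Replacing
$1-1.9\rho$ by $1/(1+1.9\rho)$ lowers this to
$0.8\times10^{-16}\,\bar\theta\,e\cdot$cm. The numerical result for the
classical size is $0.78\times10^{-16}\,\bar\theta\,e\cdot$cm~\cite{BBBCM,BBG}.
The replacement is only a heuristic resummation, and so close an agreement is
partly accidental.

The isoscalar correction in (\ref{sizes}) is much larger, partly because of
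the cancellation in (\ref{cS}). The sum rule (\ref{rule}) should therefore be
read as a strong-coupling limit. It does not determine even the sign of
$d_p+d_n$ at the fitted coupling, and it cannot be compared directly with the
number obtained there in Ref.~\cite{BBG}. A calculation at that coupling can
start from (\ref{green}) and (\ref{exact}), which hold for every $\lambda$,
and it must reduce to (\ref{mainV}) and (\ref{mainS}) as $\lambda$ grows.

\end{document}
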